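\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem*{lemm*}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{remas}[subsection]{Remarks}
\newtheorem*{NB}{N.B}

\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\A{{\mathbb A}}
\def\shi{{\mathscr I}}\def\shs{{\mathcal S}}\def\shu{{\mathcal U}}
\def\gR{{\mathfrak R}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Split Kac-Moody groups over a valued field:\\ the masure as a space of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\selectlanguage{french}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de G. Rousseau selon lequel l'espace
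attach\'e \`a un groupe de Kac-Moody d\'eploy\'e sur un corps r\'eellement valu\'e est une
masure affine ordonn\'ee \'epaisse. Cet espace est vu comme un ensemble de normes sur un
module int\'egrable. Aucun groupe compl\'et\'e n'intervient.
\end{abstract}
\selectlanguage{english}
\begin{abstract}
We give a short proof of G. Rousseau's theorem that the space attached to a split
Kac-Moody group over a real-valued field is a thick ordered affine masure. The space is
viewed as a set of norms on an integrable module, and the axioms are read off from
affine inequalities on matrix coefficients. The proof uses no completed group, no
imaginary root, no Hecke path and no result of Bruhat-Tits theory.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

S. Gaussent and G. Rousseau \cite{GR08} extended the construction of the Bruhat-Tits
building \cite{BT72} to certain split Kac-Moody groups over certain valued fields. The
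resulting space is called a masure, or hovel, since two of its points may fail to share
an apartment. Rousseau gave axioms for such spaces in \cite{Ro11}. The main theorem of
\cite{Ro16} (Th\'eor\`eme 5.13) says that every split Kac-Moody group, over every field
with a non-trivial real valuation, has a thick ordered affine masure. Its proof goes
through an integral Poincar\'e-Birkhoff-Witt theorem, twisted exponentials, the two
completed groups of O. Mathieu, a product decomposition of the fixers of points, and a
case by case study of filters with ``good fixers''.

A. H\'ebert later proved that two apartments always meet in a finite intersection of
half-apartments, and shortened the axioms accordingly \cite{He20,He22}. His monograph
\cite{He26} contains the most direct proof of Rousseau's theorem that we know of. It
keeps Mathieu's completions and the twisted exponentials to define and decompose the
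fixers. It obtains the intersection property from Hecke paths, first for linearly
independent simple coroots and then in general by passing to a quotient.

Our aim is to prove the theorem, with the stronger axioms of H\'ebert, without any of
these tools. A point $x$ of the model apartment defines an ultrametric norm $\omega_x$ on
an integrable module, and Rousseau's space is the set of all translates $g\omega_x$. For
a given $g$, the relation $g\omega_x=\omega_y$ is a system of affine inequalities in the
\emph{pair} $(x,y)$. The set of its solutions is therefore convex. This gives at once the
convexity of an intersection of apartments, and shows that $g$ is affine on it. We never
need to decompose the fixer of a point.

The first part lists the classical facts on Kac-Moody groups that we use; none of them
involves a valuation. The second part defines the norms. In the third part we prove an
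Iwasawa decomposition which is constant on each of finitely many polyhedra, and deduce
the intersection property. The fourth part places two chimney germs in a common
apartment, by Gaussian elimination in a Levi subgroup of finite type. In the fifth part
we identify our space with that of \cite{Ro16} and check the axioms. We also point out a
degenerate case in which the definition given in \cite{Ro16} needs a small correction.

Several ideas are borrowed. Buildings were described by norms by O. Goldman and
N. Iwahori \cite{GI63}; see \cite{Co20,Zi22} for general reductive groups, and
\cite{BKP16} for norms on highest weight modules of loop groups. The unit balls of our
norms are the lattices used in \cite{GR08} and \cite[4.9]{Ro16}. The induction in
\ref{iwa} is the usual one \cite[7.3.1]{BT72}, \cite[3.6]{GR08}. Its piecewise form is a
group-theoretic version of \cite[Prop.~9]{He16}, where it is deduced from the axioms.
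Showing that an intersection of apartments is both convex and a finite union of
polyhedra is the plan of \cite{He20}, and playing two opposite chambers against each
other is also an idea of H\'ebert \cite{He22}. The passage to a Levi subgroup in
\ref{chim} follows \cite[6.7]{Ro11}.

\section{The minimal Kac-Moody group and its modules}

In this part $K$ is an arbitrary field.

\subsection{Root generating systems}\label{sgr}

We fix a Kac-Moody matrix $(a_{ij})_{i,j\in I}$, a lattice $Y$ with dual $X$, and elements
$\alpha_i\in X$, $\alpha_i^\vee\in Y$ such that $\alpha_j(\alpha_i^\vee)=a_{ij}$. As in
\cite[\S4]{Ro16}, this system $\shs$ is \emph{free}: the $\alpha_i$ are linearly
independent. Nothing else is assumed. We write $V=Y\otimes\R$, $W^v$ for the Weyl group,
$\Delta$ for the set of all roots and $\Phi$ for the set of real ones. Below, ``root''
means real root.

For $J\subset I$, let $F^v(J)$ be the set of $\xi\in V$ with $\alpha_i(\xi)=0$ for
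$i\in J$ and $\alpha_i(\xi)>0$ for $i\notin J$. The \emph{vectorial facets} of type $J$
and sign $\pm$ are the cones $\pm wF^v(J)$, $w\in W^v$. They are \emph{spherical} when the
group $W^v(J)=\langle s_{\alpha_i}\mid i\in J\rangle$ is finite. A root has constant sign
($+$, $0$ or $-$) on each of them.

The facets of type $\emptyset$ are the \emph{vectorial chambers}. They are non-empty open
cones, denoted by $c$ or $d$. We write $\Phi(c)$ for the set of roots that are positive on
$c$. The \emph{simple} roots for $c=\pm wF^v(\emptyset)$ are the $\pm w\alpha_i$.

\subsection{The group}\label{grp}

Let $G$ be the group of $K$-points of the functor attached to $\shs$ by J. Tits
\cite{T87}. It is generated by the torus $T=Y\otimes K^*$ and the root groups
$U_\alpha=x_\alpha(K)$, $\alpha\in\Phi$. For $r\in K^*$ put
\[ m_\alpha(r)=x_\alpha(r)\,x_{-\alpha}(r^{-1})\,x_\alpha(r). \]
Let $G^\circ$ be the subgroup generated by all the $U_\alpha$, and $U(c)$ the one generated
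by the $U_\alpha$ with $\alpha\in\Phi(c)$. Let $N^\circ$ be generated by all the
$m_\alpha(r)$, and $N$ by $N^\circ$ and $T$. We use the following facts; see \cite{T87} and
\cite[1.5.4, 8.4.1]{Re02}.

\smallskip
(G1) For $t\in T$ one has $tx_\beta(r)t^{-1}=x_\beta(\beta(t)r)$, so that $G=G^\circ T$.
Moreover $m_\alpha(r)=\alpha^\vee(r)m_\alpha(1)$ and
$m_\alpha(1)x_\beta(r)m_\alpha(1)^{-1}=x_{s_\alpha\beta}(\pm r)$.

(G2) If $\alpha$ is simple for $c$, then $U(c)=\bigl(U(c)\cap U(s_\alpha c)\bigr)U_\alpha$.
This is one of the axioms of refined Tits systems \cite{KP85}.

(G3) If $W^v$ is finite, then $U(c)=\prod_{\alpha\in\Phi(c)}U_\alpha$, in any order.

(G4) Keeping $Y$ and restricting the indices to $J\subset I$ gives a free system
$\shs(J)$, whose roots form the set $\Phi(J)=\Phi\cap\sum_{i\in J}\Z\alpha_i$. Its group
$G(J)$ maps to $G$ by $t\mapsto t$, $x_\alpha(r)\mapsto x_\alpha(r)$.

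\smallskip
Let $c$, $d$ be chambers of the same sign. Write
$\Phi(c)\setminus\Phi(d)=\{\beta_1,\dots,\beta_\ell\}$, in the order in which a minimal
gallery from $c$ to $d$ crosses the walls. Applying (G2) at each crossing gives
\begin{equation}\label{gal}
U(c)=\bigl(U(c)\cap U(d)\bigr)\,U_{\beta_\ell}\cdots U_{\beta_1};
\end{equation}
the first factor stays in $U(c)$ because every $U_{\beta_i}$ lies in $U(c)$.

\subsection{Admissible modules}\label{mod}

1) Let $\shu$ be Tits' integral form of the enveloping algebra. It contains the divided
powers $e_\alpha^{(n)}$ of the root vectors. Consider a $\shu$-module $E_\Z$ on which the
$e_\alpha$ are locally nilpotent and which has a $\Z$-basis $(v_a)$ of weight vectors, of
weights $\mu_a\in X$. We call $E=E_\Z\otimes K$ an \emph{admissible module}. The group $G$
acts on it by
\[ tv_a=\mu_a(t)v_a,\qquad x_\alpha(r)=\sum_{n\ge0}r^ne_\alpha^{(n)}. \]
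Indeed the defining relations of $G$ then become identities between Laurent polynomials
with integer coefficients, and they hold over $\C$ in any integrable module
\cite[Ch.~3]{K90}, \cite{KP85}.

The element $m_\alpha(1)$ acts through an automorphism of $E_\Z$ which changes the weight
$\mu$ into $s_\alpha\mu$. If $v\in E_\Z$ has weight $\mu$ and $e_{-\alpha}v=0$, then
$m_\alpha(1)v=\pm e_\alpha^{(q)}v$ with $q=-\mu(\alpha^\vee)$, as in any
$\mathfrak{sl}_2$-module.

The adjoint module $\shu\otimes K$ is admissible. So is the integrable module $L(\lambda)$
of highest (resp.\ lowest) weight $\lambda$, for $\lambda$ (resp.\ $-\lambda$) dominant,
with the lattice generated under $\shu$ by a vector of weight $\lambda$. Direct sums and
tensor products of admissible modules are admissible.

\smallskip
2) We call $E$ \emph{separating} if its weights span $V^*$. Such modules exist. Replace
$Y$ by $Y\oplus\Z^I$, add the $i$-th basis vector of $\Z^I$ to $\alpha_i^\vee$, and extend
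the elements of $X$ by zero. Let $\rho$ be the sum of the coordinates on $\Z^I$. For
$\lambda\in X$ and $q$ large, $\lambda+q\rho$ is dominant for the new system. The summand
$\Z^I$ acts by zero on $L(\lambda+q\rho)\otimes L(-q\rho)$, which is thus an admissible
module for $\shs$ having $\lambda$ as a weight. Now sum over a basis of $X$.

\section{Affine apartment and norms}

From now on $K$ carries a non-trivial real valuation $\omega$, and $\Lambda=\omega(K^*)$.

\subsection{The model apartment}\label{apt}

The apartment $\A$ is $V$, regarded as an affine space. For $\alpha\in\Phi$ and
$k\in\Lambda$, the \emph{half-apartment} $D(\alpha,k)=\{x\mid\alpha(x)+k\ge0\}$ is bounded
by the \emph{wall} $M(\alpha,k)$, and $D(-\alpha,-k)$ is its \emph{opposite}. The affine
Weyl group $W$ is generated by the reflections $x\mapsto x-(\alpha(x)+k)\alpha^\vee$. A
\emph{polyhedron} will always mean a finite intersection of half-apartments; $\A$ and
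$\emptyset$ are allowed.

A filter $F$ of subsets of $\A$ is \emph{contained} in a set $Z$ if $Z\in F$. A non-empty
set is identified with the filter of the sets containing it. We call $F$ \emph{narrow}
if, of any two opposite half-apartments, at least one contains $F$. Unlike the narrow
filters of \cite{Ro16}, ours may lie at infinity.

\begin{lemm}\label{cvx}
a) Let $C$ be a closed convex set with non-empty interior in a real affine space $L$ of
finite dimension. Assume that its boundary is covered by a finite set $\mathcal H$ of
hyperplanes, and let $y\in L\setminus C$. Then some $H\in\mathcal H$ has $C$ on one side
and $y$ strictly on the other, and contains a point of $C$ lying on no other member of
$\mathcal H$.

b) A finite union of polyhedra which is convex is a polyhedron.

c) If finitely many polyhedra cover $\A$, every narrow filter is contained in one of them.
\end{lemm}

\begin{proof}
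a) Avoiding finitely many proper affine subspaces, choose $x$ interior to $C$ and on no
member of $\mathcal H$, such that no point of $[x,y[$ lies on two members. The last point
$p$ of $[x,y]$ in $C$ lies on exactly one $H\in\mathcal H$. This $H$ cuts a small ball
centred at $p$ into two open halves that miss the boundary of $C$. The half on the side of
$y$ is therefore disjoint from $C$. By convexity, $C$ has no point strictly on that side.

b) Let $C=\bigcup P_j$ be non-empty, with affine span $L$. Some $P_j$ spans $L$. Hence $L$
is the intersection of those defining walls of $P_j$ that contain $P_j$, and $L$ is a
polyhedron. The boundary of $C$ in $L$ is covered by the defining walls of the various
$P_j$ that do not contain $L$. By a), $C$ is cut out of $L$ by finitely many
half-apartments.

c) Otherwise each of the polyhedra $P_j$ lies in a half-apartment $D_j$ not containing the
filter $F$. The intersection $Z$ of the opposite half-apartments contains $F$, so there
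are points $p_j\in Z\setminus D_j$. Their barycentre is in no $D_j$, which is absurd.
\end{proof}

\subsection{The norms $\omega_x$}\label{nor}

Let $E$ be an admissible module. A point $x\in\A$ defines on $E$ the ultrametric norm,
written additively,
\[ \omega_x\Bigl(\sum_a r_av_a\Bigr)=\min_a\bigl(\omega(r_a)+\mu_a(x)\bigr). \]
The group $G$ acts on norms by $g\eta=\eta\circ g^{-1}$. The equality $g\omega_x=\omega_y$
means that $\omega_y(gv)\ge\omega_x(v)$ and $\omega_x(g^{-1}v)\ge\omega_y(v)$ for all $v$,
and it is enough to test this on the basis. Writing $gv_b=\sum_ag_{ab}v_a$, we see that
$g\omega_x=\omega_y$ if and only if, for all $a$ and $b$,
\begin{equation}\label{key}
\omega(g_{ab})+\mu_a(y)-\mu_b(x)\ge0\qquad\text{and}\qquad
\omega\bigl((g^{-1})_{ab}\bigr)+\mu_a(x)-\mu_b(y)\ge0 .
\end{equation}
A non-zero entry of $x_\alpha(\pm r)$ lies in $\Z r^n$, where $\mu_a-\mu_b=n\alpha$ and
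$n\ge0$. From this and \ref{mod} we get
\begin{equation}\label{act}
x_\alpha(r)\omega_x=\omega_x\ \text{ if }x\in D(\alpha,\omega(r)),\qquad
m_\alpha(1)\omega_x=\omega_{s_\alpha x},\qquad t\omega_x=\omega_{x+\nu(t)},
\end{equation}
where $\nu(t)\in V$ is defined by $\chi(\nu(t))=-\omega(\chi(t))$ for all $\chi\in X$.

\begin{defi}\label{def}
Fix a separating admissible module $E$, and identify $x\in\A$ with the norm $\omega_x$ on
$E$. The space $\shi$ is the set of norms $gx$, for $g\in G$ and $x\in\A$. Its
\emph{apartments} are the sets $g\A$.
\end{defi}

By \eqref{act}, $N$ stabilises $\A$ and acts on it by affine maps permuting the
half-apartments. The formulas do not involve $E$, so $n\omega_x=\omega_{nx}$ on
\emph{every} admissible module, for all $n\in N$. By (G1), $m_\alpha(r)$ acts as the
reflection in $M(\alpha,\omega(r))$. Thus $N^\circ$ induces exactly the group $W$. Since
$G=G^\circ T$, every apartment has the form $g\A$ with $g\in G^\circ$.

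\subsection{Groups attached to a filter}\label{UF}

For a filter $F$ in $\A$, let $U_F$ be the group generated by the $x_\alpha(r)$, $r\neq0$,
such that $F\subset D(\alpha,\omega(r))$. This group grows when $F$ shrinks. By
\eqref{act}, each of its elements fixes pointwise a polyhedron containing $F$. By (G1),
$nU_Fn^{-1}=U_{nF}$ for $n\in N$.

For $g\in G$ we put $\Fix(g)=\{x\in\A\mid gx=x\}$.

\begin{lemm}\label{uni}
Let $c$ be a vectorial chamber and $u\in U(c)$.

a) If $x\in\A$ and $ux\in\A$, then $ux=x$.

b) The set $\Fix(u)$ is non-empty, closed, convex, and stable under translation by $c$.
\end{lemm}

\begin{proof}
The matrices of $u^{\pm1}$ have $1$ on the diagonal, and an entry $(a,b)$ off the diagonal
vanishes unless $\mu_a-\mu_b$ is positive on $c$. If $ux=y\in\A$, then \eqref{key} for
$a=b$ gives $\mu_a(x)=\mu_a(y)$ for all $a$, whence a). For $y=x$, the conditions
\eqref{key} define a closed convex set that is stable under translation by $c$. It is not
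empty, because $u$ is a finite product of elements $x_\alpha(r)$ with $\alpha\in\Phi(c)$,
and these fix $t\xi$ for $\xi\in c$ and $t$ large.
\end{proof}

\section{Iwasawa decomposition and intersection of apartments}

We run the usual proof of the Iwasawa decomposition for all points of $\A$ at once. It
makes finitely many choices, and each is decided by the side of a wall.

\begin{prop}[Iwasawa decomposition]\label{iwa}
Let $c$ be a vectorial chamber and $g\in G^\circ$. There is a finite covering of $\A$ by
non-empty polyhedra $P_j$ such that, for each $j$,
\[ g=u_jn_jh_j\qquad\text{with } u_j\in U(c),\quad n_j\in N^\circ,\quad h_j\in U_{P_j}. \]
In particular $gx=u_jn_jx$ for $x\in P_j$. Moreover $G^\circ=U(c)N^\circ U_F$ for every
narrow filter $F$.
\end{prop}

\begin{proof}
The set of elements $g$ having such a covering contains $1$ and is stable under left
multiplication by $U(c)$. By (G1), $G^\circ$ is generated as a monoid by $U(c)$ and the
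elements $s=m_\alpha(\pm1)$ with $\alpha$ simple for $c$. So it suffices to pass from $g$
to $sg$.

Let $g=unh$ be the decomposition attached to one polyhedron $P$. By (G2) and (G1),
$sus^{-1}=u'x_{-\alpha}(r)$ for some $u'\in U(c)$ and $r\in K$. Hence
\[ sg=u'\,x_{-\alpha}(r)\,n'h,\qquad\text{where } n'=sn. \]
If $r=0$ we keep $P$. Otherwise let $D=n'^{-1}D(-\alpha,\omega(r))$, and let $D'$ be the
opposite half-apartment. Then $x_{-\alpha}(r)n'\in n'U_D$, and also
\[ x_{-\alpha}(r)\,n'=x_\alpha(-r^{-1})\,m_\alpha(r^{-1})\,x_\alpha(-r^{-1})\,n'
   \ \in\ U(c)N^\circ U_{D'}. \]
We replace $P$ by $P\cap D$ and $P\cap D'$, dropping an empty piece. The last assertion
follows from \ref{cvx}c.
\end{proof}

\begin{lemm}\label{fix}
For $u\in U(c)$, the set $\Fix(u)$ is a polyhedron.
\end{lemm}

\begin{proof}
Apply \ref{iwa} to $u$ and the \emph{opposite} chamber, so that $u=u_jn_jh_j$ with
$u_j\in U(-c)$. Suppose that $u$ fixes a point $x$ of the interior $\mathring P_j$. We
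claim that it fixes $P_j$.

By \ref{uni}b, $u$ fixes the non-empty open set $\mathring P_j\cap(x+c)$. For $y$ in this
set we have $u_jn_jy=y$, so $n_jy=y$ by \ref{uni}a. Thus $n_j$ acts trivially on $\A$, and
$u$ agrees with $u_j$ on $P_j$. Now take any $y\in\mathring P_j\cap\Fix(u)$, and
$\xi\in c$ so small that $y-\xi\in P_j$. By \ref{uni}b, $y-\xi$ is fixed by $u_j$, hence
by $u$. So $u$ fixes $y-\xi+c$, which is a neighbourhood of $y$. The set
$\mathring P_j\cap\Fix(u)$ is therefore open and closed in $\mathring P_j$, and the claim
follows.

By \ref{uni}b, $\Fix(u)$ is the closure of its interior. The union of the $\mathring P_j$
is open and dense in $\A$. So $\Fix(u)$ is a union of some of the $P_j$, and \ref{cvx}b
applies.
\end{proof}

\begin{prop}\label{int}
Let $g\in G^\circ$. The set $C=\{x\in\A\mid gx\in\A\}$ is a polyhedron, and there is
$n\in N^\circ$ such that $gx=nx$ for all $x\in C$.
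\end{prop}

\begin{proof}
We may assume $C\neq\emptyset$. By \eqref{key}, the graph
$\{(x,y)\in\A\times\A\mid gx=y\}$ is convex. So $C$ is convex, and $g$ is affine on each
segment of $C$.

Take a covering as in \ref{iwa}. By \ref{uni}a, a point $x\in P_j$ belongs to $C$ if and
only if $u_j$ fixes $n_jx$, and then $gx=n_jx$. Thus $C$ is the union of the sets
\[ C_j=P_j\cap n_j^{-1}\Fix(u_j), \]
which are polyhedra by \ref{fix}. By \ref{cvx}b, $C$ is a polyhedron.

One of the $C_j$ has an interior point $x_0$ relative to the affine span of $C$. For
$x\in C$, the maps $g$ and $n_j$ are affine on $[x_0,x]$ and agree near $x_0$. So they
agree at $x$.
\end{proof}

\section{Chimneys}

It remains to find apartments containing two given filters. The Iwasawa decomposition
reduces this problem to the case of a finite Weyl group.

\subsection{Enclosures, facets and chimneys}\label{fil}

We recall from \cite[\S1]{Ro11} what we need.

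1) The \emph{enclosure} $cl(F)$ of a filter $F$ is the filter generated by those elements
of $F$ that have the form $\bigcap_{\alpha\in\Delta}\{x\mid\alpha(x)+k_\alpha\ge0\}$, with
$k_\alpha\in\Lambda\cup\{\infty\}$. We only use that \emph{a polyhedron containing $F$
contains $cl(F)$}.

2) Let $x\in\A$ and let $F_0^v$ be a vectorial facet. The \emph{facet} $F=F(x,F_0^v)$ is
defined in the same way from the germ of $x+F_0^v$ at $x$, open half-spaces being allowed
too. It is contained in every closed or open half-apartment containing this germ, and its
closure is the enclosure of the germ. It is a \emph{chamber} when $F_0^v$ is a vectorial
chamber. It is a \emph{panel} when $F_0^v$ has codimension one and $x+F_0^v$ lies in a
wall.

3) The \emph{chimney} with base $F$ and direction a vectorial facet $F^v$ is $cl(F+F^v)$.
Its \emph{germ} $\gR$ consists of the sets containing $cl(F+\xi+F^v)$ for some
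$\xi\in\overline{F^v}$. The chimney and its germ are \emph{splayed} if $F^v$ is spherical.

\begin{lemm}\label{nar}
Facets and chimney germs are narrow. If $\alpha\in\Phi$ is positive on the direction of a
chimney germ $\gR$, then $\gR\subset D(\alpha,k)$ for all $k\in\Lambda$.
\end{lemm}

\begin{proof}
For $\alpha\in\Phi$ and $k\in\Lambda$, the function $\alpha+k$ has constant sign on
$x+F_0^v$ near $x$. So the facet $F$ is narrow. If $\alpha$ vanishes on $F^v$, then $\gR$
is on the same side of $M(\alpha,k)$ as $F$. If $\alpha$ is positive on $F^v$, choose
$k'\in\Lambda$ with $F\subset D(\alpha,k')$, and $\xi\in F^v$ with $\alpha(\xi)\ge k'-k$.
Then $cl(F+\xi+F^v)\subset D(\alpha,k)$. If $\alpha$ is negative on $F^v$, use $-\alpha$.
\end{proof}

\begin{prop}\label{fin}
Assume that $W^v$ is finite. For any narrow filters $F_1$ and $F_2$ in $\A$, one has
$G^\circ=U_{F_1}N^\circ U_{F_2}$.
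\end{prop}

\begin{NB}
For two facets this is essentially \cite[7.3.4]{BT72}. We do not use that result. The
proof below is Gaussian elimination with the best choice of pivot.
\end{NB}

\begin{proof}
Let $g\in G^\circ$. For each of the finitely many vectorial chambers $c$, use \ref{iwa}
and (G3) to write
\[ g=u_cn_ch_c,\qquad n_c\in N^\circ,\quad h_c\in U_{F_2},\quad
   u_c^{-1}=\prod_{\alpha\in\Phi(c)}x_\alpha(r_{c,\alpha}). \]
Let $P_c$ be the intersection of the $D(\alpha,\omega(r_{c,\alpha}))$ with
$r_{c,\alpha}\ne0$. It has non-empty interior, and $u_c\in U_{P_c}$. We show that the
$P_c$ cover $\A$. One of them then contains $F_1$ by \ref{cvx}c, and the proposition
follows.

\smallskip
a) \emph{Choice of the pivot.} The $h_c$ involve only finitely many generators of
$U_{F_2}$, so they all lie in $U_{\{z\}}$ for one point $z$. Put $z_c=n_cz$. Let
$\lambda_c$ be the sum of the roots in $\Phi(c)$. These weights form a $W^v$-orbit, and
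$\lambda_c(\beta^\vee)>0$ for $\beta\in\Phi(c)$.

We work in the module $L(\lambda)$, where $\lambda$ is the dominant weight of this orbit.
It has a single basis vector $v_c$ of weight $\lambda_c$, which is killed by the
$e_\alpha$, $\alpha\in\Phi(c)$, and fixed by $U(c)$. On this module the norm
$\eta=g\omega_z$ equals $u_c\omega_{z_c}$ for \emph{every} $c$, by \eqref{act}. Hence
$\eta(v_c)=\lambda_c(z_c)$ for every $c$.

Given $x\in\A$, choose $c$ such that $\lambda_c(z_c-x)$ is minimal. For any chamber $d$,
let $\theta_d$ be the coefficient of $v_c$ in $u_c^{-1}v_d$. Then
\[ \omega(\theta_d)+\lambda_c(z_c)\ \ge\ \omega_{z_c}(u_c^{-1}v_d)=\eta(v_d)
   =\lambda_d(z_d)\ \ge\ \lambda_d(x)+\lambda_c(z_c-x), \]
that is,
\begin{equation}\label{piv}
\omega(\theta_d)+(\lambda_c-\lambda_d)(x)\ge0 .
\end{equation}

b) \emph{The point $x$ lies in $P_c$.} Suppose not, and write $r_\alpha=r_{c,\alpha}$.
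Distinct roots of $\Phi(c)$ are not proportional. So \ref{cvx}a gives a root
$\beta\in\Phi(c)$ with $r_\beta\neq0$ and a point $p$ such that
\[ \beta(x)+\omega(r_\beta)<0,\qquad \beta(p)+\omega(r_\beta)=0,\qquad
   \alpha(p)+\omega(r_\alpha)>0\ \text{ for }\alpha\in\Phi(c)\setminus\{\beta\}. \]
Take $d=s_\beta c$, so that $\lambda_c-\lambda_d=q\beta$ with $q=\lambda_c(\beta^\vee)>0$.

Expanding the product $u_c^{-1}$ shows that $\theta_d$ is a linear combination, with
integer coefficients, of monomials $\prod r_\alpha^{n_\alpha}$ such that
$\sum n_\alpha\alpha=q\beta$. The monomial $r_\beta^q$ has coefficient $\pm1$, because
$e_\beta^{(q)}v_d=\pm m_\beta(1)v_d=\pm v_c$ by \ref{mod}. Any other monomial has valuation
strictly greater than $-\sum n_\alpha\alpha(p)=-q\beta(p)=q\,\omega(r_\beta)$. So
$\omega(\theta_d)=q\,\omega(r_\beta)$. Now \eqref{piv} reads
$q\bigl(\omega(r_\beta)+\beta(x)\bigr)\ge0$, a contradiction.
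\end{proof}

\begin{prop}\label{chim}
Let $W^v$ be arbitrary again. Let $\gR$ be a splayed chimney germ of $\A$, $F$ a narrow
filter in $\A$, and $g\in G^\circ$. Then some apartment contains both $\gR$ and $gF$.
\end{prop}

\begin{proof}
After moving $\gR$ and $gF$ by an element of $N^\circ$, we may assume that the direction
of $\gR$ is $\varepsilon F^v(J)$, where $\varepsilon=\pm$ and $W^v(J)$ is finite. Let
$c=\varepsilon F^v(\emptyset)$, and let $d$ be its image under the longest element of
$W^v(J)$. Then $\Phi(c)\setminus\Phi(d)\subset\Phi(J)$, and the roots of
$\Phi(c)\cap\Phi(d)$ are positive on the direction of $\gR$.

By \ref{iwa} and \eqref{gal}, we have $g=u\,l\,n\,h$ with $u\in U(c)\cap U(d)$, $l$ in the
image of $G(J)^\circ$, $n\in N^\circ$ and $h\in U_F$. The filters $\gR$ and $nF$ are
narrow, so they are narrow for the walls of $\shs(J)$ as well. Proposition \ref{fin} for
$G(J)$ gives $l=h_1n'h_2$ with $h_1\in U_\gR$, $n'\in N^\circ$ and $h_2\in U_{nF}$. Hence
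\[ gF=uh_1n'nF\subset uh_1\A . \]

As $h_1$ fixes $\gR$, it remains to see that $u$ does. By \ref{fix} and \ref{uni}b,
$\Fix(u)$ is a non-empty polyhedron, stable under translation by $c$ and by $d$. So each
half-apartment $D(\alpha,k)$ defining it has $\alpha\in\Phi(c)\cap\Phi(d)$, and contains
$\gR$ by \ref{nar}.
\end{proof}

\section{The ordered affine masure}

\subsection{Comparison with the space of \cite{Ro16}}\label{cmp}

1) Let $E_0$ be the direct sum of $\shu\otimes K$ and of all the highest and lowest weight
modules $L(\lambda)$. The group $\widehat P_x$ is defined in \cite[4.9, 4.13]{Ro16} as
follows. It consists of the $g\in G$ that, over every valued extension $K'$ of $K$,
stabilise the lattice $\{v\mid\omega_x(v)\ge0\}$ in each summand of $E_0\otimes K'$.

This is exactly the fixer of the norm $\omega_x$ on $E_0$. Indeed, the conditions
\eqref{key} are unchanged by an extension of $K$. Conversely, if $K'$ has value group
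$\R$, a norm is determined by its unit ball.

\smallskip
2) The space of \cite[5.1]{Ro16} is the quotient of $G\times\A$ in which $(g,x)$ and
$(g',y)$ are identified when $y=nx$ and $g^{-1}g'n\in\widehat P_x$ for some $n\in N$. The
action of $N$ on $\A$ is the one given by \eqref{act}. Suppose that $E_0$ is separating,
and take $E=E_0$ in \ref{def}. By \ref{int} and $G=G^\circ T$, this relation holds if and
only if $gx=g'y$. So $(g,x)\mapsto gx$ identifies Rousseau's space with $\shi$, together
with its apartments and its action of $G$.

\smallskip
3) The module $E_0$ is separating as soon as some weight is positive on all simple
coroots, for instance when these are linearly independent. It is also separating when the
roots span $V^*$. The property is asserted for every free system in \cite[4.12.1]{Ro16},
but there are degenerate exceptions.

For example, take a matrix with two affine blocks, whose canonical central elements are
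$\gamma$ and $-\gamma\ne0$ in $Y$. All roots and all dominant weights vanish on $\gamma$.
So $\gamma(K^*)$ lies in $\widehat P_x$ although it moves $x$, and $\A$ does not embed in
the quotient. In such a case a separating summand must be added to $E_0$. The theorem
below holds for any choice of it, and \ref{ind} shows that the choice does not matter.

\begin{defi}[\cite{Ro11}, \cite{Ro16}]\label{ax}
A structure of \emph{apartment of type $\A$} on a set $A$ is a $W$-orbit of bijections
$\A\to A$. An \emph{isomorphism} of apartments is a bijection respecting these structures.
In a set covered by apartments, a pair of filters $(F_1,F_2)$ is \emph{friendly} if some
apartment contains both, and if any two such apartments are related by an isomorphism
fixing $cl(F_1\cup F_2)$. The set is an \emph{ordered affine masure} if the following
hold.

(MA1) Every apartment has a structure of apartment of type $\A$.

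(MA2) The pair $(F,F)$ is friendly whenever $F$ is a point, a preordered interval germ, a
generic ray or a solid chimney of an apartment.

(MA3+4) A splayed chimney germ forms a friendly pair with any facet, and with any solid
chimney germ.

(MAO) If two apartments contain $x$ and $y$, with $x\le y$ in one of them, they define the
same segment $[x,y]$.

The masure is \emph{thick} if each panel lies in the closure of at least three chambers.
It is \emph{semi-discrete} if the walls of each given direction form a discrete family.
\end{defi}

We do not recall the meaning of ``preordered'', ``generic'', ``solid'' or $\le$, since we
prove the axioms without these restrictions.

\begin{theo}\label{main}
Let $\shs$ be any free root generating system and $K$ any field with a non-trivial real
valuation $\omega$. Then $\shi$ is a thick ordered affine masure of type $\A$, and it is
semi-discrete when $\omega$ is discrete. More precisely, $G^\circ$ acts by isomorphisms of
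apartments, and:

(i) two apartments $A$ and $A'$ meet in a finite intersection of half-apartments of $A$,
and some element of $G^\circ$ maps $A$ onto $A'$ and fixes $A\cap A'$ pointwise;

(ii) a splayed chimney germ lies in a common apartment with any facet, and with any
chimney germ.
\end{theo}

\begin{proof}
For an apartment $A$, consider the restrictions to $\A$ of the $g\in G^\circ$ such that
$g\A=A$. By \ref{int}, and since $N^\circ$ induces $W$, they form a single $W$-orbit. This
gives (MA1), with the same structures as in \cite{Ro16}, and $G^\circ$ acts by
isomorphisms.

For (i) we may assume that $A=\A$ and $A'=g^{-1}\A$ with $g\in G^\circ$. Then $A\cap A'$
is the polyhedron $C$ of \ref{int}, and $g^{-1}n$ is the required element. Assertion (ii)
follows from \ref{nar} and \ref{chim}.

If $A\cap A'$ contains two filters $F_1$ and $F_2$, it contains $cl(F_1\cup F_2)$, being a
polyhedron of $A$. So, by (i), any pair of filters contained in an apartment is friendly.
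This proves (MA2) and, with (ii), also (MA3+4). Axiom (MAO) holds because $A\cap A'$ is
convex in $A$ and is fixed by an isomorphism from $A$ onto $A'$.

For thickness it is enough to consider a panel $F=F(x,F^v)$ of $\A$, lying in a wall
$M(\alpha,k)$. The two vectorial chambers adjacent along $F^v$ give chambers $C_+$ and
$C_-$ at $x$ whose closures contain $F$. They lie respectively in the open
half-apartments $\alpha+k>0$ and $\alpha+k<0$. Let $u=x_\alpha(r)$ with $\omega(r)=k$. As
$u$ fixes $F$, the closure of the chamber $uC_-$ contains $F$.

Suppose that $uy\in\A$ for some $y$ with $\alpha(y)+k<0$. Then $u$ fixes $y$ by
\ref{uni}a, and $x_{-\alpha}(r^{-1})$ fixes $y$ by \eqref{act}. So the reflection
$m_\alpha(r)$ fixes $y$, which is absurd. Hence $uC_-$ is not in $\A$ and is a third
chamber.

Finally, the walls of direction $\ker\alpha$ are the $M(\alpha,k)$, $k\in\Lambda$. They
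form a discrete family when $\Lambda$ is discrete.
\end{proof}

\begin{remas}
1) Properties (i) and (ii) are the axioms of \cite{He22,He26}. All the isomorphisms that
the axioms require come from $G$, so the action is strongly transitive in the sense of
\cite{Ro16}.

2) We have not reproved the product decompositions of fixers found in \cite{Ro16,He26},
nor the results of \cite{Ro16} on Mathieu's group itself. The theorem does not depend on
them.
\end{remas}

\subsection{The choice of the module}\label{ind}

This complement is not used in the proof of \ref{main}. It shows that the correction made
in \ref{cmp}.3 is the natural one.

\begin{lemm*}
Suppose that $E=E'\oplus E''$, with $E'$ and $E''$ admissible, and that the span of the
weights of $E'$ contains $\Phi$. If $u\in U(c)$ fixes the restriction of $\omega_x$ to
$E'$, then $ux=x$.
\end{lemm*}

\begin{proof}
Suppose not. Take $\xi\in c$, and let $p\neq x$ be the first point of the ray
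$x+\R_{\ge0}\,\xi$ in $\Fix(u)$. Apply \ref{iwa} to $u$ and $-c$. One of the $P_j$
contains $p$ together with a point $p'\in[x,p[$. By \ref{uni}, both $n_j$ and $u_j$ fix
$p$, and so $u_j$ fixes $p'$.

Now apply the proof of \ref{uni} to $E'$. It shows that $u$ fixes the restriction of
$\omega_{p'}$ to $E'$, and then that $\mu(n_jp')=\mu(p')$ for every weight $\mu$ of $E'$.
The same therefore holds for every root. So the linear part of $n_j$ sends $\xi$ into $c$,
and is trivial. Hence $n_j$ acts trivially on $\A$, and $up'=u_jp'=p'$. This contradicts
the choice of $p$.
\end{proof}

Let $E$ be any separating module, $G_x$ the fixer of $x\in\A$ in $G$, and
$U^\pm=U(\pm F^v(\emptyset))$. Applying the lemma to the two summands of $E\oplus E_0$
gives $G_x\cap U^\pm=\widehat P_x\cap U^\pm$. By \ref{iwa} and \ref{uni}a,
\[ G_x=(G_x\cap U^+)\,(G_x\cap N)\,U_{\{x\}} . \]
So $G_x$ is generated by $\widehat P_x\cap U^+$, $\widehat P_x\cap U^-$ and the fixer of
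$x$ in $N$. This is the group prescribed by formula (P3) of \cite[4.14]{Ro16}, and it does
not depend on $E$. By the argument of \ref{cmp}.2, neither does $\shi$.

\end{document}
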